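# Optimal Sized Weight Tolerant Subgraph for Single Source Shortest Path

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $k$-weight tolerant shortest-path subgraph of an integer weighted directed graph preserves all distances from a source whenever edge weights are raised by integers of total at most $k$. Chakraborty and Das constructed such a subgraph with in-degree at most $e\cdot(k-1)!\,2^k$ in time $O(k^km^2n)$. They proved a size lower bound of $\frac54 2^kn$ and asked to close the gap.

We close the gap exactly. In-degree $2^{k+1}-k-1$ always suffices, and a subgraph achieving it can be found deterministically in time $O(2^kmn)$. For every $k$ there are graphs in which all but $O(2^k)$ vertices need this in-degree, even among unit weight acyclic graphs. The same tight size bound holds for undirected graphs. We also show that the result does not extend to shortest pairs of edge disjoint paths, where one unit of increment already forces $\Omega(n^2)$ edges.

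## 1 Introduction

A shortest path tree records all distances from a source, but it may become useless once a few links slow down. It is therefore natural to ask how many backup links must be kept. If a link may fail completely, the answer for weighted graphs is $\Omega(n^2)$, even for one failure [DTCR08]. Chakraborty and Das [CD17] proposed a model of congestion in which weights may rise, but only by a bounded total amount.

Throughout, $G$ is a directed graph with $n$ vertices, $m$ edges, a source $s$ and a weight function $w:E(G)\to\mathbb Z$. We assume that there is no negative cycle, so that distances are defined. We also assume that every vertex is reachable from $s$, since other vertices can be discarded. A *$k$-increment* is a function $I:E(G)\to\mathbb N=\{0,1,\dots\}$ with $\sum_e I(e)\le k$.

**Definition 1 ([CD17]).** A spanning subgraph $H$ of $G$ is a *$k$-Weight Tolerant Shortest-path Subgraph ($k$-WTSS)* if
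$$dist_{H,w+I}(s,t)=dist_{G,w+I}(s,t)$$
for every $k$-increment $I$ and every vertex $t$.

The main theorem of [CD17] gives, in time $O(k^km^2n)$, a $k$-WTSS with in-degree at most $e\cdot(k-1)!\,2^k$. The same paper gives graphs that need $c\cdot2^kn$ edges for a constant $c\ge5/4$. It also shows that $\Omega(n^2)$ edges may be needed if either the weights or the increments are fractional. Closing the gap and improving the running time were left open, and we know of no later progress on either question.

We determine the optimal bound for every $k$. Let
$$D_k=2^{k+1}-k-1,$$
so that $D_1,D_2,D_3,D_4$ are $2,5,12,27$.

**Theorem 1.** *For every integer $k\ge1$, the graph $G$ has a $k$-WTSS in which $s$ has in-degree $0$ and every other vertex has in-degree at most $D_k$. It can be computed deterministically in time $O(m\cdot\min\{2^kn,\,m\})$.*

The number $D_k$ cannot be lowered for any $k$.

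**Theorem 2.** *For every $k\ge1$ there is an $N_k=O(2^k)$ with the following property. For each $n>N_k$ there is a simple acyclic $n$-vertex graph $G$ with unit weights, in which $n-N_k$ vertices have in-degree $D_k$, and whose only $k$-WTSS is $G$ itself. The last assertion remains true when edge directions are dropped.*

Together the two theorems settle the extremal problem. All implied constants in this paper are absolute.

**Corollary 3.** *Let $M(n,k)$ be the maximum, over simple $n$-vertex instances, of the number of edges in a smallest $k$-WTSS. For all $n\ge2$ and $k\ge1$,*
$$D_kn-O(4^k)\le M(n,k)\le D_k(n-1)\qquad\text{and}\qquad M(n,k)=\Theta(\min\{2^kn,\,n^2\}).$$
*The same bounds hold for undirected graphs with non-negative integer weights.*

One might hope to preserve, more generally, the least total weight of several edge disjoint $s$–$t$ paths. In Section 7 we show that no sparse subgraph can do this in general, even for two paths and $k=1$.

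### 1.1 Related works

A $k$-Fault Tolerant Reachability Subgraph ($k$-FTRS) preserves reachability from $s$ under $k$ edge failures. When all weights are zero, every $k$-WTSS is a $k$-FTRS [CD17]. Baswana, Choudhary and Roditty [BCR16] constructed a $k$-FTRS with the optimal in-degree $2^k$ in time $O(2^kmn)$. Theorem 1 thus handles arbitrary integer weights within the same time bound, and with less than twice the in-degree. Lokshtanov, Misra, Saurabh and Zehavi [LMSZ19] gave a short construction of a $k$-FTRS with in-degree $(k+1)4^{k+1}$ from important separators. Bansal, Choudhary, Dhanoa and Wardhan [BCDW24] showed that $\lambda2^kn$ edges suffice to preserve flow values up to $\lambda$ under $k$ failures.

Bilò et al. [BCC+22] studied unweighted directed graphs under edge failures, and preserved those distances that grow by a bounded additive term. They apply the construction of [BCR16] to a family of auxiliary graphs and project the results back to $G$. We also pass from distances to reachability in an auxiliary graph.

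Our auxiliary graph is the time-expanded network of Ford and Fulkerson [FF62], and the way we obtain a cut in it from vertex potentials comes from their theory of dynamic flows. A related connection between budgeted edge lengthening and minimum cost flow is due to Fulkerson and Harding [FH77].

### 1.2 Our technique

As in [BCR16, CD17], it is enough to select the incoming edges of one vertex $t$. After reweighting, all weights are non-negative and all distances from $s$ are zero. We form a graph with layers $0,\dots,k$, where the layer of a vertex is the weight that a path may still spend on its way to $t$.

Suppose that an increment leaves a path $P$ of weight $j$ untouched, while the distance to $t$ in our subgraph exceeds $j$. The distances in the subgraph then define a cut in its layered version. Although an edge $e$ has up to $k+1$ copies, at most $I(e)$ of them cross this cut. So the cut has at most $k$ edges, and our task is to exclude such cuts.

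The method of [BCR16] excludes small cuts by $k$ rounds of farthest min-cut computations. Each round at most doubles the flow and raises a lower bound on the offending cut by one. Running this method separately for each $j$ would lose a factor of about $k$.

To avoid the loss, we use the fact that the cut for weight $j$ contains the copies of $s$ in all the layers $0,\dots,j$. We run a single process, which introduces the copy of $s$ in layer $j$ only after $j$ rounds. For a path of weight $j$, the first $j$ rounds make progress through the new sources, and the remaining $k-j$ rounds through doubling. The source in layer $j$ is then responsible for at most $2^{k-j}$ units of flow, for a total of $2^{k+1}-1$. We can arrange that $k+1$ of these units enter $t$ through copies of the same edge. This leaves at most $2^{k+1}-1-k$ distinct edges.

### Organization of the paper

Section 2 fixes notation, and Section 3 proves the facts about farthest min-cuts that we need. Section 4 reduces the problem to a single destination. Section 5 gives the algorithm and proves Theorem 1. Section 6 proves Theorem 2 and Corollary 3, and Section 7 treats pairs of disjoint paths.

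## 2 Preliminaries

**Notations.**

- For a function $g$ on vertices or edges and a set or path $Z$, $g(Z)$ is the sum of $g$ over $Z$.
- $P[x,y]$ is the part of a path $P$ from $x$ to $y$. All paths are simple.
- $\mathbf 1_x$ is the function equal to $1$ at $x$ and $0$ elsewhere.

**Definition 2.** A spanning subgraph is a *$k$-WTSS($t$)* if the equality in Definition 1 holds for the fixed vertex $t$ and all $k$-increments.

### 2.1 Max-flow and farthest min-cut

Let $\Gamma$ be a directed multigraph on $U\cup\{t\}$, where $t\notin U$, with unit capacities and no edge out of $t$. For $Z\subseteq U$, let $\delta(Z)$ be the number of edges leaving $Z$, including those that end at $t$. This function is submodular:
$$\delta(Z)+\delta(A)\ge\delta(Z\cap A)+\delta(Z\cup A).$$

A *supply* is a function $b:U\to\mathbb N$. A *$b$-flow* is a function $f:E(\Gamma)\to\{0,1\}$ whose net outflow at each $x\in U$ lies between $0$ and $b(x)$. Its *value* is the flow entering $t$. Equivalently, it is an integral flow from a new source joined to each $x$ by an edge of capacity $b(x)$. In that network, the cut determined by $Z\subseteq U$ has capacity
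$$cap_b(Z)=\delta(Z)+b(U\setminus Z).$$
We use the max-flow min-cut theorem in the following form.

**Lemma 2.1 ([FF62]).** *The maximum value of a $b$-flow equals $\min_{Z\subseteq U}cap_b(Z)$. One minimizer, the* farthest min-cut *$FMC(b)$, contains all the others. For any maximum $b$-flow $f$, it consists of the vertices that cannot reach $t$ in the residual graph of $f$, and every edge leaving it carries flow.*

## 3 Farthest Min-cut under Growing Supply

The lemmas of this section recast the argument of [BCR16] in terms of supplies. In this form, new sources may be introduced at any time, and no bound on out-degrees is needed.

**Lemma 3.1.** *If $A$ minimizes $cap_b$, then for every $Z\subseteq U$,*
$$\delta(Z)\ge\delta(Z\cap A)+b(Z\setminus A).$$
*The inequality is strict if $A=FMC(b)$ and $Z\not\subseteq A$.*

*Proof.* The inequality $cap_b(Z\cup A)\ge cap_b(A)$ says that $\delta(Z\cup A)-\delta(A)\ge b(Z\setminus A)$. It is strict if $A=FMC(b)$ and $Z\not\subseteq A$. By submodularity, $\delta(Z)-\delta(Z\cap A)\ge\delta(Z\cup A)-\delta(A)$. ∎

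**Lemma 3.2.** *If $b\le b'$ pointwise, then $FMC(b)\subseteq FMC(b')$.*

*Proof.* Write $A=FMC(b)$ and $A'=FMC(b')$. If $A\not\subseteq A'$, then Lemma 3.1 applied to $b'$ and $Z=A$ gives
$$\delta(A)>\delta(A\cap A')+b'(A\setminus A')\ge\delta(A\cap A')+b(A\setminus A').$$
This means $cap_b(A)>cap_b(A\cap A')$, a contradiction. ∎

For $X\subseteq U$ define
$$\mu_b(X)=\delta(X\cap A)+b(X\setminus A),\qquad\text{where }A=FMC(b).$$
This quantity grows whenever supply is added at a vertex of $X$ beyond the farthest min-cut.

**Lemma 3.3.** *Let $b\le b'$, and suppose that $b'(y)>b(y)$ for some $y\in X\setminus FMC(b)$. Then $\mu_{b'}(X)\ge\mu_b(X)+1$.*

*Proof.* Let $A=FMC(b)$, $A'=FMC(b')$ and $Z=X\cap A'$. Since $A\subseteq A'$, we have $Z\cap A=X\cap A$, and $X\setminus A$ is the disjoint union of $Z\setminus A$ and $X\setminus A'$. By Lemma 3.1 and $b\le b'$,
$$\delta(X\cap A')\ge\delta(X\cap A)+b(Z\setminus A),\qquad b'(X\setminus A')\ge b(X\setminus A').$$
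If $y\in A'$, then $Z\not\subseteq A$ and the first inequality is strict. Otherwise the second is strict. Adding the two proves the lemma. ∎

Moreover, $\mu_b(X)$ is a lower bound on the number of edges leaving $X$, even after unused edges into $t$ are deleted.

**Lemma 3.4.** *Let $f$ be a maximum $b$-flow in $\Gamma$. Obtain $\Gamma'$ by deleting some edges that enter $t$ and carry no flow, and let $\delta'$ be the cut function of $\Gamma'$. Then $\delta'(X)\ge\mu_b(X)$ for all $X\subseteq U$, where $\mu_b$ is computed in $\Gamma$.*

*Proof.* Let $A=FMC(b)$ in $\Gamma$. Every edge leaving $A$ carries flow, so no deleted edge has its tail in $A$. Hence $\delta'$ and $\delta$ agree on subsets of $A$. Now $f$ is a $b$-flow in $\Gamma'$ of value $\delta'(A)+b(U\setminus A)$, so $A$ is a minimum cut in $\Gamma'$ too. Lemma 3.1 in $\Gamma'$ gives
$$\delta'(X)\ge\delta'(X\cap A)+b(X\setminus A)=\mu_b(X).\qquad∎$$

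## 4 Construction of $k$-WTSS and Locality Lemma

We first delete all loops and all edges entering $s$, since no path from $s$ uses them. Next we apply the standard reweighting by potentials [Joh77]. Compute $d(v)=dist_{G,w}(s,v)$ in time $O(mn)$ by the Bellman–Ford algorithm, and replace each weight $w(u,v)$ by $w(u,v)+d(u)-d(v)$. Under any increment, this lowers the weight of every $s$–$t$ path by the same amount $d(t)$. It therefore does not change which subgraphs are $k$-WTSSs, and we may assume the following.

**Assumption 1.** All weights are non-negative integers, and every vertex is at distance $0$ from $s$.

The next lemma is from [BCR16, CD17]. We include the short proof.

**Lemma 4.1 (Locality Lemma).** *Let $H_t$ be a $k$-WTSS($t$) obtained from $G$ by deleting only edges that enter $t$. Then $H_t$ is a $k$-WTSS of $G$.*

*Proof.* Fix a $k$-increment $I$, and let $P$ be a shortest $s$–$v$ path in $G$ under $w+I$. If $P$ avoids $t$, it lies in $H_t$. Otherwise $P[t,v]$ lies in $H_t$, and $P[s,t]$ can be replaced by a path in $H_t$ of no greater weight. ∎

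A $k$-WTSS of a $k$-WTSS of $G$ is again a $k$-WTSS of $G$. Taking $I=0$ shows that it also inherits Assumption 1. We may therefore process the vertices $t\ne s$ one after another, each time reducing the in-degree of $t$ in the current graph to at most $D_k$.

## 5 Construction of $k$-WTSS($t$)

Fix $t\ne s$. Let $Q$ be an $s$–$t$ path of weight $0$, and let $e_0$ be its last edge.

### 5.1 Description of the algorithm

The *layered graph* $\Gamma$ has vertex set $U\cup\{t\}$, where
$$U=\{v^a: v\in V(G)\setminus\{t\},\ 0\le a\le k\}.$$
We call $a$ the *layer* of $v^a$, and write $U_{\ge a}$ for the set of vertices in layers $a$ and above. The symbol $t^a$ means $t$ for every $a$. For each edge $e=(u,v)$ of $G$ with $u\ne t$, and each integer $a$ with $w(e)\le a\le k$, the graph $\Gamma$ has an edge
$$e^a=(u^a,\,v^{a-w(e)}),$$
called a *copy* of $e$. No edge leads to a higher layer. For $0\le a\le k$, the path $Q$ has a copy $Q^a$ that starts at $s^a$, stays in layer $a$, and enters $t$ by $e_0^a$. These $k+1$ paths are edge disjoint.

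**Algorithm 1** (computing a $k$-WTSS($t$)).

1. Set $b_0=\mathbf 1_{s^0}$.
2. For $i=0,\dots,k-1$, compute $A_i=FMC(b_i)$ in $\Gamma$, and set
$$c_i(y)=\begin{cases}b_i(y)+(\text{number of edges from }A_i\text{ to }y)&\text{if }y\in U\setminus A_i,\\ 0&\text{if }y\in A_i,\end{cases}$$
$$b_{i+1}=b_i+c_i+\mathbf 1_{s^{i+1}}.$$
3. Compute a maximum $b_k$-flow $f$ with $f(e_0^a)=1$ for all $0\le a\le k$.
4. Let $\mathcal E(t)$ be the set of edges of $G$ that enter $t$ and have a copy carrying flow in $f$. Return the graph $H_t$ obtained from $G$ by deleting all other edges entering $t$.

The flow in Step 3 exists. Indeed, $b_i(s^a)\ge1$ whenever $a\le i$, so the paths $Q^0,\dots,Q^k$ form a $b_k$-flow. Augmenting it to a maximum flow never lowers the flow on an edge into $t$, because each augmenting path ends when it reaches $t$. In particular $e_0\in\mathcal E(t)$, so $Q$ lies in $H_t$.

Put $A_k=FMC(b_k)$. By Lemma 3.2, $A_0\subseteq\dots\subseteq A_k$.

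### 5.2 Correctness proof

We begin by bounding the supply in the upper layers.

**Lemma 5.1.** *For $0\le i\le k$, the supply $b_i$ vanishes above layer $i$, and*
$$b_i(U_{\ge a})\le2^{i+1-a}-1\qquad(0\le a\le i+1).$$
*Moreover, $s^{i+1}\notin A_i$ if $i<k$.*

*Proof.* Let $r_i(a)$ be the number of edges that leave $A_i$ and have their tail in $U_{\ge a}$. No edge leads to a higher layer, so $\delta(A_i\setminus U_{\ge a})=\delta(A_i)-r_i(a)$. The inequality $cap_{b_i}(A_i)\le cap_{b_i}(A_i\setminus U_{\ge a})$ therefore gives
$$r_i(a)\le b_i(A_i\cap U_{\ge a}).\tag{1}$$
An edge with its head in $U_{\ge a}$ has its tail there too. Thus, for $i<k$,
$$c_i(U_{\ge a})\le b_i(U_{\ge a}\setminus A_i)+r_i(a)\le b_i(U_{\ge a}).$$
Hence $b_{i+1}(U_{\ge a})$ is at most $2b_i(U_{\ge a})+1$ if $a\le i+1$, and at most $2b_i(U_{\ge a})$ otherwise. The assertions about $b_i$ follow by induction from $b_0=\mathbf 1_{s^0}$.

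Finally, (1) now gives $r_i(i+1)=0$. If $s^{i+1}$ were in $A_i$, the path $Q^{i+1}$ would leave $A_i$ by an edge with its tail in layer $i+1$, a contradiction. ∎

The main step concerns a path that the increment does not touch.

**Lemma 5.2.** *Let $P$ be an $s$–$t$ path in $G$, and let $I$ be a $k$-increment with $I(P)=0$. Then $dist_{H_t,w+I}(s,t)\le w(P)$.*

*Proof.* Put $j=w(P)$ and $\pi(v)=dist_{H_t,w+I}(s,v)$. Suppose for contradiction that $\pi(t)>j$. Then $P$ does not lie in $H_t$, so its last edge is not in $\mathcal E(t)$. Also $\pi(t)\le I(Q)\le k$, and hence $0\le j<k$.

Let $\Gamma'$ be the spanning subgraph of $\Gamma$ formed by the copies of edges of $H_t$, and let $\delta'$ be its cut function. It arises from $\Gamma$ by deleting edges that enter $t$ and carry no flow in $f$. Define
$$X=\{v^a\in U:\ \pi(v)+a\le j\}.$$
We prove two contradictory bounds on $\delta'(X)$.

**Claim A: $\delta'(X)\le k$.** Let $e=(u,v)$ be an edge of $H_t$, and suppose that its copy $e^a$ leaves $X$. Then
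$$\pi(u)+a\ \le\ j\ <\ \pi(v)+a-w(e)\ \le\ \pi(u)+a+I(e).$$
The first inequality says that $u^a\in X$. If $v\ne t$, the second says that $v^{a-w(e)}\notin X$. If $v=t$, it follows from $\pi(t)>j$ and $a\ge w(e)$. The third is the triangle inequality in $H_t$.

At most $I(e)$ integers $a$ satisfy these inequalities. Summing over $e$ proves the claim.

**Claim B: $\delta'(X)\ge k+1$.** By Lemma 3.4 it suffices to show that $\mu_{b_k}(X)\ge k+1$.

Since $\pi(s)=0$, the vertices $s^0,\dots,s^j$ lie in $X$. Lift $P$ to a path $\widehat P$ from $s^j$ to $t$ in $\Gamma$, by taking the copy $e^{w(P[u,t])}$ of each edge $e=(u,v)$ of $P$. For each $u\ne t$ on $P$, the prefix $P[s,u]$ lies in $H_t$ and is untouched by $I$. So $\pi(u)+w(P[u,t])\le j$. Thus every vertex of $\widehat P$ other than $t$ lies in $X$.

We have $\mu_{b_0}(X)\ge1$. Indeed, if $s^0\notin A_0$, then $b_0(X\setminus A_0)=1$. If $s^0\in A_0$, then the path $Q^0$ leaves $X\cap A_0$.

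By Lemma 3.3, it remains to find, for each $0\le i<k$, a vertex $y\in X\setminus A_i$ with $b_{i+1}(y)>b_i(y)$.

*Case 1: $i<j$.* Take $y=s^{i+1}$. It lies in $X$, it is outside $A_i$ by Lemma 5.1, and Step 2 increases its supply.

*Case 2: $i\ge j$.* Let $y$ be the first vertex of $\widehat P$ outside $A_i$. If $y=t$, then the last edge of $\widehat P$ has its tail in $A_i\subseteq A_k$, so it carries flow in $f$ by Lemma 2.1. This puts the last edge of $P$ in $\mathcal E(t)$, which we have excluded. Hence $y\in X\setminus A_i$.

If $y$ is the initial vertex $s^j$, then $c_i(y)\ge b_i(s^j)\ge1$, since $j\le i$. Otherwise $\widehat P$ has an edge from $A_i$ to $y$, and again $c_i(y)\ge1$.

This proves Claim B, which contradicts Claim A. ∎

As in [CD17], increments on the shortest path itself cause no difficulty.

**Lemma 5.3.** *$H_t$ is a $k$-WTSS($t$).*

*Proof.* Let $I$ be a $k$-increment, and let $P$ be a shortest $s$–$t$ path in $G$ under $w+I$. Let $I'$ be zero on $P$ and equal to $I$ elsewhere. By Lemma 5.2, $H_t$ has an $s$–$t$ path $R$ with $(w+I')(R)\le w(P)$. Since $R$ uses each edge at most once,
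$$(w+I)(R)\le(w+I')(R)+I(P)\le(w+I)(P).\qquad∎$$

### 5.3 Bound on size of $\mathcal E(t)$

**Lemma 5.4.** $|\mathcal E(t)|\le D_k$.

*Proof.* By Lemma 5.1, the value of $f$ is at most $b_k(U)\le2^{k+1}-1$. So at most this many edges of $\Gamma$ entering $t$ carry flow. Among them are the $k+1$ copies of $e_0$. They are therefore copies of at most $2^{k+1}-1-k$ distinct edges of $G$. ∎

### 5.4 Complexity analysis

**Lemma 5.5.** *Algorithm 1 can be implemented in time $O(2^km)$.*

*Proof.* For each $i\le k$ we compute a maximum $b_i$-flow from scratch, in stages $a=0,\dots,i$. Stage $a$ first sends one unit along $Q^a$. Then, for each remaining unit of supply in layer $a$, it searches the residual graph from the vertex holding that unit. If the search reaches $t$, it stops and augments.

Inductively, before stage $a$ no edge with its tail in $U_{\ge a}$ carries flow. So $Q^a$ is available, and during the stage no residual edge leads from a layer at most $a$ to a layer above $a$. The searches therefore stay in layers $0,\dots,a$, which maintains the induction. Each takes time $O((a+1)m)$.

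If a search fails, the set of vertices it reached has no outgoing residual edge and does not contain $t$. No later augmenting path can meet this set, so it keeps both properties. At the end, no vertex with unused supply can reach $t$, and the flow is maximum. For $i=k$ it uses all copies of $e_0$, as Step 3 requires.

By Lemma 5.1, the searches for $b_i$ take time
$$O\Big(\sum_{a=0}^i2^{i+1-a}(a+1)m\Big)=O(2^im).$$
Initializing the flow and obtaining $A_i$ and $b_{i+1}$ take a further $O(km)$ time, by Lemma 2.1. The sum over all $i$ is $O((2^k+k^2)m)=O(2^km)$. ∎

*Proof of Theorem 1.* After the preprocessing of Section 4, apply Algorithm 1 successively to each vertex whose in-degree exceeds $D_k$. By Lemmas 4.1, 5.3 and 5.4, the result is a $k$-WTSS with the stated in-degrees. Since $D_k\ge2^k$, at most $\min\{n,m/2^k\}$ vertices are processed. As $m\ge n-1$, the total time is
$$O\big(mn+2^km\min\{n,m/2^k\}\big)=O\big(m\min\{2^kn,m\}\big).\qquad∎$$

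**Remark.** The same in-degree bound can also be achieved in time $nm^{1+o(1)}$, whatever the value of $k$. If any vertex is processed, then $k\le\log_2m$. Algorithm 1 then needs $k+1$ maximum flows in networks with $O(m\log m)$ edges and capacities $O(m)$. Each takes deterministic time $m^{1+o(1)}$ by [BCK+23]. For Step 3, use the residual network of $Q^0,\dots,Q^k$ with the edges out of $t$ removed.

## 6 Lower Bound on the Size of $k$-WTSS

Like the lower bounds in [BCR16, CD17], ours joins the leaves of a tree to many new vertices. The gain comes from hanging the branches off one path, deepest branches first. A single increment on that path then delays all the later branches at once.

*Proof of Theorem 2.* Consider the pairs $(j,i)$ with $0\le j\le k-1$ and $1\le i\le k-j$. Order them by decreasing $j$, and for equal $j$ by increasing $i$. There are $p=k(k+1)/2$ pairs. Put $h=p+k$.

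We build a tree $T$ with unit weights, directed away from its root $s$. Start with a path of $h$ edges, the *spine*, from $s$ to a leaf $\ell_0$. Name its first $p$ vertices $x_{j,i}$, in the above order. At $x_{j,i}$ attach a branch $B_{j,i}$, consisting of a path followed by a complete binary tree of height $k-j-i$. Choose the length of this path so that the leaves of $B_{j,i}$ have depth $h+j$ in $T$. This length lies between $1$ and $h+k$.

The number of leaves of $T$ is
$$1+\sum_{j=0}^{k-1}\sum_{i=1}^{k-j}2^{k-j-i}=1+\sum_{j=0}^{k-1}(2^{k-j}-1)=D_k.$$
Its number of vertices is $N_k\le2D_k+(h+1)+p(h+k)=O(2^k)$.

We claim that for each leaf $\ell$, some $k$-increment $I_\ell$ on $T$ makes $\ell$ strictly closer to $s$ than every other leaf. For $\ell_0$, add $1$ to the first edge of each of $B_{0,1},\dots,B_{0,k}$. For a leaf $\ell$ of $B_{j,i}$, add

- $j+1$ to the spine edge leaving $x_{j,i}$;
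- $1$ to the first edge of each of $B_{j,1},\dots,B_{j,i-1}$;
- $1$ to each of the $k-j-i$ edges in the binary tree of $B_{j,i}$ that branch off the path to $\ell$.

The total is $(j+1)+(i-1)+(k-j-i)=k$, and $\ell$ remains at distance $h+j$. The leaves of branches $B_{j',i'}$ with $j'>j$ were already farther away. The leaves beyond the raised spine edge had depth at least $h$, and are now at distance at least $h+j+1$. Every remaining leaf other than $\ell$ had depth $h+j$ and has been delayed by $1$. This proves the claim.

Form $G$ by adding $n-N_k$ new vertices, with a unit weight edge from every leaf to every new vertex. Fix a leaf $\ell$ and a new vertex $z$. Whether or not directions are respected, every $s$–$z$ path follows $T$ to some leaf and then uses at least one more edge. So under $I_\ell$, the unique shortest $s$–$z$ path is the tree path to $\ell$ followed by $(\ell,z)$. Every edge of $G$ lies on one of these paths, and hence belongs to every $k$-WTSS. ∎

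*Proof of Corollary 3.* Theorems 1 and 2 give $D_k(n-N_k)\le M(n,k)\le D_k(n-1)$, which is the first assertion. Clearly also $M(n,k)\le n^2$.

For the remaining lower bound, choose $C$ with $N_k\le C2^k$ for all $k$. If $n\ge4C$, let $k'\le k$ be the largest integer with $C2^{k'}\le n/2$. Then $k'\ge1$ and $2^{k'}\ge\min\{2^k,n/(4C)\}$. Every $k$-WTSS is a $k'$-WTSS, so
$$M(n,k)\ge D_{k'}\,n/2=\Omega(\min\{2^kn,n^2\}).$$
If $n<4C$, a path gives the required bound.

The lower bounds carry over to undirected graphs by Theorem 2. For the upper bound, let $G$ be undirected with non-negative integer weights. Replace each edge by two opposite arcs to get $\vec G$. Let $\vec H$ be the $k$-WTSS given by Theorem 1, and let $H$ be its underlying undirected graph.

Given a $k$-increment $I$ on $G$, put $\pi(v)=dist_{H,w+I}(s,v)$. For each edge $e$, assign the increment $I(e)$ only to the arc along which $\pi$ increases, breaking ties arbitrarily. This defines a $k$-increment $\vec I$ on $\vec G$. Every arc $(u,v)$ of $\vec H$ satisfies $\pi(v)-\pi(u)\le(w+\vec I)(u,v)$: either the left side is non-positive, or the arc has received the full increment. Summing along a shortest path in $\vec H$ gives
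$$\pi(t)\le dist_{\vec H,w+\vec I}(s,t)=dist_{\vec G,w+\vec I}(s,t)\le dist_{G,w+I}(s,t).$$
So $H$ is a $k$-WTSS of $G$ with at most $D_k(n-1)$ edges. ∎

## 7 Lower Bound for a More General Model

Without increments, $O(\lambda n)$ edges suffice to preserve the least total weight of $\lambda$ edge disjoint paths from $s$ to every vertex [BDG+22]. Without weights, $\lambda2^kn$ edges preserve the existence of such paths under $k$ failures [BCDW24]. Nevertheless, Theorem 1 has no analogue for $\lambda=2$.

**Theorem 4.** *For every $n\ge4$ there is an $n$-vertex acyclic graph with non-negative integer weights that has the following property. Any subgraph that preserves, under all $1$-increments, the least total weight of two edge disjoint paths from $s$ to each vertex has $\Omega(n^2)$ edges.*

*Proof.* Let $p=\lfloor n/4\rfloor$. Take a directed path $L=(x_1,\dots,x_{2p})$ with zero weights, a source $s$, and a set $Z$ of $n-2p-1$ further vertices. Add the edges $(s,x_1)$ and $(x_{2p},z)$, for $z\in Z$, with weight $0$. For $1\le i\le p$, add $(s,x_{2i})$ with weight $i$, and $(x_{2i-1},z)$, for $z\in Z$, with weight $p+1-i$.

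Consider two edge disjoint $s$–$z$ paths. Each meets $L$ in an interval, and the only possible one-vertex intervals are $\{x_1\}$ and $\{x_{2p}\}$. So we can order the paths so that the first leaves $L$ no later than the second enters it. By edge disjointness, the first does not leave at $x_{2p}$, and the second does not enter at $x_1$. Thus the first leaves at some $x_{2i-1}$, and the second enters at some $x_{2i'}$ with $i'\ge i$. Their total weight is at least $(p+1-i)+i'\ge p+1$.

Equality holds exactly when $i'=i$, the first path enters at $x_1$, and the second leaves at $x_{2p}$. This pair uses every edge of $L$ except $(x_{2i-1},x_{2i})$. After that edge is raised by $1$, it is the only pair of weight $p+1$. Hence all $p|Z|=\Omega(n^2)$ edges $(x_{2i-1},z)$ must be kept. ∎

## 8 Discussion

The optimal in-degree of a $k$-WTSS is exactly $2^{k+1}-k-1$. This is also the optimal coefficient of $n$ in its size, for both directed and undirected graphs. We do not claim that the running time is optimal, since our algorithm treats each destination separately. We have also not addressed the question in [CD17] of a compact distance oracle for this model whose query time depends only on $k$.
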